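# A short proof of the risk bound for local polynomial density ratio estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzmann and Meister (2026) bound the pointwise mean squared error of a local polynomial estimator of the density ratio $r=f/g$. Their theorem requires smoothness of $r$ only, covers boundary points of the support, and yields the minimax rate without logarithmic factors. We give a short, self-contained proof of the full theorem. The main step bounds the Laplace transform of the smallest eigenvalue of the empirical Gram matrix by the generating function of a binomial variable. This one estimate replaces both the compactness argument for the population Gram matrix and the matrix Chernoff inequality. No concentration inequality beyond Markov's is used, and the same proof covers the estimators of the derivatives.

## 1 Introduction

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be independent i.i.d. samples from Lebesgue densities $f$ and $g$ on $\mathbb R^d$. The ratio $r=f/g$ supplies the weights under covariate shift and determines the usual divergences between the two distributions; see Sugiyama, Suzuki and Kanamori (2012). Holzmann and Meister (2026) estimate $r(x)$ by a local polynomial fit. Their main result, Theorem 7, is a finite-sample bound on the mean squared error. For a ratio of Hölder smoothness $\beta$ it gives the rate $\min\{m,n\}^{-2\beta/(2\beta+d)}$.

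This note gives an elementary proof of that theorem. The difficulty is that the estimator inverts a random $p\times p$ Gram matrix $\hat S$, while $g$ is bounded below only on an unknown measurable set. Our argument rests on two facts. Almost every choice of $p$ points in the unit ball has a positive definite Gram matrix, and the smallest eigenvalue is superadditive. Thus disjoint blocks of $p$ observations near $x$ make independent positive contributions to $\lambda_{\min}(\hat S)$, and it remains only to count the blocks.

Earlier work controls such matrices in three ways. The first is to bound the eigenvalues of $S=\mathbb E[\hat S]$ from below and then pass to $\hat S$ by concentration. In regression, Audibert and Tsybakov (2007, Section 6.1) do this with a compactness argument over polynomials and sets, followed by Bernstein's inequality for each entry. Holzmann and Meister (2026, Lemmas 19 and 20) use subsequences and Prokhorov's theorem, followed by the matrix Chernoff inequality of Tropp (2015). They then treat the bias through an equivalent kernel, compare $\hat S^{-1}$ with $S^{-1}$, and split the error into six terms. None of these steps is needed below. We bound $\hat S$ directly, and the bound for $S$ follows from Jensen's inequality.

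The second is the small-ball method of Koltchinskii and Mendelson (2015) and Mourtada (2022); see Storn (2026) for polynomial least squares. It needs an anti-concentration estimate that is uniform over all normalized polynomials. Our proof uses only that one fixed polynomial is nonzero almost everywhere.

The third arises for nearest neighbor estimators, where Holzmann and Meister (2024, Lemma 6.3) and Viel, Truquet and Yamane (2025) control moments of the inverse Gram matrix. As we recall them, these arguments also use groups of $p$ neighbors and their Vandermonde determinants, and we claim no novelty for the grouping.

The other ingredients are known as well. The almost everywhere nonvanishing of the Vandermonde determinant is classical; see for example Storn (2026, Section 3). Extracting a uniform component by a coin toss is the splitting device of Markov chain theory (Nummelin, 1978). Centering the normal equations at the Taylor polynomial follows Audibert and Tsybakov (2007). Our contribution is the Laplace transform estimate (4.2) and the short route to the theorem that it opens.

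Section 2 recalls the estimator and states the eigenvalue lemma. Section 3 states the risk bound and the resulting rates. The proofs are in Section 4, with one routine computation in the Appendix. The further results of Holzmann and Meister (2026), on lower bounds, concentration, uniform rates, asymptotic normality and divergence estimation, are not treated here.

We use the standard multi-index notation $|\mathbf k|$, $\mathbf k!$, $z^{\mathbf k}$ and $r^{(\mathbf k)}$. For $l\in\mathbb N_0$ put
$$\mathcal K_l=\{\mathbf k\in\mathbb N_0^d: |\mathbf k|\le l\},\qquad p=\#\mathcal K_l,\qquad Q(z)=(z^{\mathbf k})_{\mathbf k\in\mathcal K_l}\in\mathbb R^p,$$
and let $\mathbf e_0$ be the unit vector belonging to $\mathbf k=0$. We write $B$ for the open unit ball of $\mathbb R^d$, $\operatorname{vol}$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm.

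## 2 The local polynomial density ratio estimator

Fix a point $x\in\mathbb R^d$, an order $l\in\mathbb N_0$, a bandwidth $h>0$ and a trimming level $a_m>0$. Let $K:\mathbb R^d\to[0,1]$ be a Borel function that is positive on $B$ and zero elsewhere. This includes the continuous kernels of Holzmann and Meister (2026). With $A(z)=K(z)Q(z)Q(z)^\top$, set
$$\hat V=\frac1{nh^d}\sum_{i=1}^n K\Big(\frac{x-X_i}{h}\Big)Q\Big(\frac{x-X_i}{h}\Big),\qquad \hat S=\frac1{mh^d}\sum_{j=1}^m A\Big(\frac{x-Y_j}{h}\Big).$$
Their expectations are
$$V=\int_B K(z)Q(z)f(x-hz)\,dz,\qquad S=\int_B A(z)\,g(x-hz)\,dz. \tag{2.1}$$
Write $\hat\lambda=\lambda_{\min}(\hat S)$ and define
$$\hat\theta^*=\begin{cases}\hat S^{-1}\hat V,&\hat\lambda>a_m,\\ \mathbf e_0,&\hat\lambda\le a_m,\end{cases}\qquad\quad \hat r^*_{\mathbf k}(x)=\frac{\mathbf k!}{(-h)^{|\mathbf k|}}\,\hat\theta^*_{\mathbf k}.$$
Then $\hat r^*(x)=\hat r^*_0(x)$ is their trimmed estimator of $r(x)$, and $\hat r^*_{\mathbf k}(x)$ is their trimmed estimator of $r^{(\mathbf k)}(x)$.

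Let $\rho_1,\dots,\rho_6$ be positive constants and $\mathcal U=\{y:\|y-x\|<\rho_1\}$.

**Assumption 1 (Boundedness).** We have $f,g\le\rho_2$ on $\mathcal U$, and
$$\operatorname{vol}\{y:\|y-x\|<\varepsilon,\ g(y)\ge\rho_3\}\ \ge\ \rho_4\,\varepsilon^d\qquad\text{for all }\varepsilon\in(0,\rho_5). \tag{2.2}$$

**Lemma 1 (Smallest eigenvalues).** *There is $\lambda_0>0$, depending only on $\rho_3,\rho_4,d,l$ and $K$, such that under (2.2), for all $h\in(0,\rho_5)$ and $m\ge1$,*
$$\mathbb P(\hat\lambda\le\lambda_0)\le 2^p\exp(-\rho_3\rho_4\,mh^d/4)\qquad\text{and}\qquad\lambda_{\min}(S)\ge2\lambda_0 .$$

The proof is given in Section 4.1.

## 3 Rates of convergence

Let $\beta>0$ and $s=\lceil\beta\rceil-1$. The class $\mathcal F(x)$ consists of the pairs of densities $(f,g)$ that satisfy Assumption 1 and for which $f=rg$ almost everywhere on $\mathcal U$, where $r\in C^s(\mathcal U)$ and, for all $y\in\mathcal U$,
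$$|r^{(\mathbf k)}(y)|\le\rho_6\quad(|\mathbf k|\le s),\qquad |r^{(\mathbf k)}(y)-r^{(\mathbf k)}(x)|\le\rho_6\|y-x\|^{\beta-s}\quad(|\mathbf k|=s). \tag{3.1}$$

**Theorem 2 (Bound on the mean squared error).** *Let $l\ge s$ and $0<h<\min(\rho_1,\rho_5)$. Let $\underline\lambda>0$ be any lower bound for $\lambda_{\min}(S)$ over $\mathcal F(x)$, for instance $2\lambda_0$, and let $a_m\le\underline\lambda/2$. Then for all $m,n\ge1$ and $|\mathbf k|\le s$,*
$$\sup_{(f,g)\in\mathcal F(x)}h^{2|\mathbf k|}\,\mathbb E\big|\hat r^*_{\mathbf k}(x)-r^{(\mathbf k)}(x)\big|^2\le C\Big(\frac1{nh^d}+\frac1{mh^d}+a_m^{-2}e^{-c\,mh^d}\Big(1+\frac1{nh^d}\Big)+h^{2\beta}\Big). \tag{3.2}$$
*Here $c=\rho_3\rho_4/4$, and $C$ depends only on $\rho_2,\rho_3,\rho_4,\rho_6,l,d,\beta$ and $K$.*

**Corollary 3 (Rates of convergence).** *Let $l\ge s$ and $h\asymp\min\{m,n\}^{-1/(2\beta+d)}$, and let $a_m\downarrow0$ with $\log(1/a_m)=o(m^{2\beta/(2\beta+d)})$. Then for $|\mathbf k|\le s$, as $\min\{m,n\}\to\infty$,*
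$$\sup_{(f,g)\in\mathcal F(x)}\mathbb E\big|\hat r^*_{\mathbf k}(x)-r^{(\mathbf k)}(x)\big|^2=\mathcal O\big(\min\{m,n\}^{-2(\beta-|\mathbf k|)/(2\beta+d)}\big).$$
*For compact $\mathcal G\subset\mathbb R^d$, the same rate holds for $\mathbb E\int_{\mathcal G}|\hat r^*_{\mathbf k}(x)-r^{(\mathbf k)}(x)|^2dx$, uniformly over $\bigcap_{x\in\mathcal G}\mathcal F(x)$.*

**Remark 4 (Relation to the original statements).** For $\mathbf k=0$ these are Theorem 7 and Corollary 8 of Holzmann and Meister (2026). The estimator, the class, the ranges of $h$ and $a_m$, and the parameters on which $C$ may depend are unchanged. For $\mathbf k\neq0$ we recover the rate in their Remark 11. The exponent $c$ is now explicit and does not involve $l$ or $K$. As in their proof, $C$ is not computed explicitly.

## 4 Proofs

Throughout, $C$ denotes a constant that may change from line to line and depends only on the parameters listed in Theorem 2.

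### 4.1 Preparatory lemmas

**Proof of Lemma 1.** *Step 1: one block.* For $w=(w_1,\dots,w_p)\in B^p$ let
$$\varphi(w)=\lambda_{\min}\big(A(w_1)+\dots+A(w_p)\big).$$
Since $K>0$ on $B$, we have $\varphi(w)>0$ whenever $\det\big(Q(w_1),\dots,Q(w_p)\big)\ne0$. This determinant is a nonzero polynomial in $w$, because the $p!$ terms of its Leibniz expansion are distinct monomials. Its zero set is therefore Lebesgue null, so $\varphi>0$ almost everywhere. By dominated convergence we can fix $t>0$, depending only on $\rho_4,d,l$ and $K$, with
$$\int_{B^p}e^{-t\varphi(w)}\,dw\le(\rho_4/2)^p. \tag{4.1}$$

*Step 2: counting blocks.* Put $G=\{z\in B: g(x-hz)\ge\rho_3\}$ and $q=\rho_3\rho_4h^d$. By (2.2), $\operatorname{vol}(G)\ge\rho_4$. Hence the density of $Z_j=(x-Y_j)/h$ satisfies
$$h^dg(x-hz)\ \ge\ q\,\frac{1_G(z)}{\operatorname{vol}(G)}.$$
So $q\le1$, and the law of $Z_j$ is $q\,\mathrm{Unif}(G)+(1-q)\nu$ for some probability measure $\nu$. We may thus generate the $Z_j$ independently by tossing a coin with head probability $q$, then drawing from $\mathrm{Unif}(G)$ on heads and from $\nu$ on tails. The number of heads is $N\sim\mathrm{Bin}(m,q)$.

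Condition on the coins, and form $\lfloor N/p\rfloor$ disjoint blocks $W_1,W_2,\dots\in B^p$ from the $Z_j$ with heads, in the order of their indices. The blocks are conditionally independent with densities at most $\rho_4^{-p}$. By (4.1), each $e^{-t\varphi(W_b)}$ has conditional mean at most $2^{-p}$.

The function $\lambda_{\min}(M)=\min_{\|u\|=1}u^\top Mu$ is superadditive, and the unused matrices $A(Z_j)$ are positive semidefinite. Therefore
$$mh^d\hat\lambda=\lambda_{\min}\Big(\sum_{j=1}^mA(Z_j)\Big)\ge\sum_{b=1}^{\lfloor N/p\rfloor}\varphi(W_b),$$
and consequently
$$\mathbb E\,e^{-t\,mh^d\hat\lambda}\ \le\ \mathbb E\,2^{-p\lfloor N/p\rfloor}\ \le\ 2^p\,\mathbb E\,2^{-N}\ =\ 2^p(1-q/2)^m\ \le\ 2^pe^{-mq/2}. \tag{4.2}$$

*Step 3: conclusion.* Set $\lambda_0=\rho_3\rho_4/(4t)$, so that $t\,mh^d\lambda_0=mq/4$. Markov's inequality and (4.2) give $\mathbb P(\hat\lambda\le\lambda_0)\le2^pe^{-mq/4}$, which is the first claim.

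For every unit vector $u$ we have $u^\top Su=\mathbb E[u^\top\hat Su]\ge\mathbb E\hat\lambda$. Jensen's inequality and (4.2) thus give
$$\lambda_{\min}(S)\ \ge\ \mathbb E\hat\lambda\ \ge\ 2\lambda_0-\frac{p\log2}{t\,mh^d}.$$
Since $S$ does not depend on $m$, letting $m\to\infty$ proves the second claim. ∎

Define the vector $\theta\in\mathbb R^p$ of scaled Taylor coefficients by $\theta_{\mathbf k}=(-h)^{|\mathbf k|}r^{(\mathbf k)}(x)/\mathbf k!$ for $|\mathbf k|\le s$, and $\theta_{\mathbf k}=0$ otherwise. The next lemma records Taylor's formula and the variances of two sample means. It is verified in the Appendix.

**Lemma 5.** *If $(f,g)\in\mathcal F(x)$, $l\ge s$ and $0<h<\min(\rho_1,\rho_5)$, then*
$$\|\theta\|+\|V\|\le C,\qquad\|V-S\theta\|\le Ch^\beta,\qquad\mathbb E\|\hat V-V\|^2\le\frac C{nh^d},\qquad\mathbb E\|\hat S-S\|_F^2\le\frac C{mh^d}.$$

### 4.2 Proofs of Theorem 2 and Corollary 3

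**Proof of Theorem 2.** We claim that for every realization of the data,
$$\|\hat\theta^*-\theta\|\le C\big(\|\hat V-V\|+\|\hat S-S\|_F+h^\beta\big)+a_m^{-1}\|\hat V\|\,1(\hat\lambda\le\lambda_0). \tag{4.3}$$

If $\hat\lambda>\max(a_m,\lambda_0)$, then $\hat S^{-1}$ has spectral norm at most $1/\lambda_0$, and
$$\hat\theta^*-\theta=\hat S^{-1}\big[(\hat V-V)+(S-\hat S)\theta+(V-S\theta)\big].$$
So (4.3) follows from Lemma 5.

Otherwise $\hat\lambda\le\max(a_m,\lambda_0)\le\lambda_{\min}(S)/2$, by Lemma 1 and the condition on $a_m$. For a unit eigenvector $u$ of $\hat S$ belonging to $\hat\lambda$,
$$\|\hat S-S\|_F\ge u^\top(S-\hat S)u\ge\lambda_{\min}(S)/2\ge\lambda_0 .$$
Hence $1+\|\theta\|\le C\|\hat S-S\|_F$. Now either $\hat\theta^*=\mathbf e_0$, or $a_m<\hat\lambda\le\lambda_0$ and $\|\hat\theta^*\|\le a_m^{-1}\|\hat V\|$. In both cases (4.3) follows from $\|\hat\theta^*-\theta\|\le\|\hat\theta^*\|+\|\theta\|$.

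Square (4.3) and take expectations. Since the two samples are independent, Lemmas 1 and 5 give
$$\mathbb E\big[\|\hat V\|^2\,1(\hat\lambda\le\lambda_0)\big]=\big(\|V\|^2+\mathbb E\|\hat V-V\|^2\big)\,\mathbb P(\hat\lambda\le\lambda_0)\le C\Big(1+\frac1{nh^d}\Big)e^{-c\,mh^d}.$$
Lemma 5 bounds the remaining terms, so $\mathbb E\|\hat\theta^*-\theta\|^2$ is at most the right side of (3.2). The theorem follows because $h^{|\mathbf k|}\,|\hat r^*_{\mathbf k}(x)-r^{(\mathbf k)}(x)|=\mathbf k!\,|\hat\theta^*_{\mathbf k}-\theta_{\mathbf k}|$. ∎

**Proof of Corollary 3.** For large $\min\{m,n\}$ we have $h<\min(\rho_1,\rho_5)$ and $a_m\le\lambda_0$, so Theorem 2 applies. Both $1/(nh^d)$ and $1/(mh^d)$ are $\mathcal O(h^{2\beta})$. Since $mh^d\gtrsim m^{2\beta/(2\beta+d)}$, the condition on $a_m$ eventually gives
$$a_m^{-2}e^{-c\,mh^d}\le e^{-c\,mh^d/2}\le\frac2{c\,mh^d}.$$
The right side of (3.2) is therefore $\mathcal O(h^{2\beta})$, and dividing by $h^{2|\mathbf k|}$ yields the pointwise rate. The constants do not depend on $x$, so Tonelli's theorem gives the integrated rate. ∎

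## References

Audibert, J.-Y. and Tsybakov, A. B. (2007). Fast learning rates for plug-in classifiers. *Ann. Statist.* 35, 608–633.

Holzmann, H. and Meister, A. (2024). Multivariate root-n-consistent smoothing parameter free matching estimators and estimators of inverse density weighted expectations. arXiv:2407.08494.

Holzmann, H. and Meister, A. (2026). Local polynomial density ratio estimation. arXiv:2609.38412.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* 2015, 12991–13008.

Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Ann. Statist.* 50, 2157–2178.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43, 309–318.

Storn, J. (2026). Randomized projection operators onto piecewise polynomial spaces. arXiv:2602.04490.

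Sugiyama, M., Suzuki, T. and Kanamori, T. (2012). *Density Ratio Estimation in Machine Learning.* Cambridge University Press.

Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 1–230.

Viel, S., Truquet, L. and Yamane, I. (2025). Convergence rate for nearest neighbour matching: geometry of the domain and higher-order regularity. arXiv:2504.21633.

## Appendix: Proof of the technical lemma

**Proof of Lemma 5.** Let $\omega=\operatorname{vol}(B)$. We have $\|KQ\|\le\sqrt p\,1_B$ and $\|A\|_F\le p\,1_B$. Since $h<\rho_1$, each observation lies within distance $h$ of $x$ with probability at most $\rho_2\omega h^d$. Bounding the variances of the independent summands by their second moments gives
$$\mathbb E\|\hat V-V\|^2\le\frac{p\,\rho_2\omega}{nh^d},\qquad\mathbb E\|\hat S-S\|_F^2\le\frac{p^2\rho_2\omega}{mh^d}.$$
From (2.1), $\|V\|\le\sqrt p\,\rho_2\omega$. Since $g$ integrates to one, (2.2) forces $\rho_3\rho_4h^d\le1$. Together with $|\theta_{\mathbf k}|\le\rho_6h^{|\mathbf k|}$, this gives $\|\theta\|\le C$.

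For $z\in B$, Taylor's formula with Lagrange remainder provides $\xi\in[0,1]$, with $\xi=1$ if $s=0$, such that
$$R(z):=r(x-hz)-Q(z)^\top\theta=\sum_{|\mathbf k|=s}\frac{(-hz)^{\mathbf k}}{\mathbf k!}\big(r^{(\mathbf k)}(x-\xi hz)-r^{(\mathbf k)}(x)\big).$$
The sum has at most $p$ terms, so $|R(z)|\le p\,\rho_6h^\beta$ by (3.1). Finally, (2.1) and $f=rg$ yield
$$\|V-S\theta\|=\Big\|\int_BK(z)Q(z)R(z)\,g(x-hz)\,dz\Big\|\le p^{3/2}\omega\,\rho_2\rho_6\,h^\beta .\qquad ∎$$
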